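\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rdeg}{rdeg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\Fn}{\mathbb F_{q^n}}
\newcommand{\Zn}{\mathbb Z_n}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L_{n,q}[X]}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
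\newcommand{\cO}{\mathcal O}

\title{Evasive subspaces of order one are exceptional in prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an inverse theorem for rank-metric codes. For every $t$ there is a constant $B$ such that, if $n$ is prime and $q\ge n^B$, every $\Fn$-linear code of length $n$ and minimum rank distance at least $n-t$ becomes a subcode of a $B$-dimensional generalized Gabidulin code after composition with a map of corank less than $B$. Geometrically, every subspace of dimension close to $n$ that meets all hyperplanes in bounded dimension is given, up to bounded codimension, by an exceptional sequence of linearized polynomials. No assumption is made on the degrees or on the number of terms of the polynomials defining the code.
\end{abstract}

\section{Introduction}

The theory of rank-metric codes began with the optimal codes of Delsarte \cite{Del} and Gabidulin \cite{Gab}. Identify the $\fq$-linear endomorphisms of $\Fn$ with the algebra $\cL$ of $q$-polynomials modulo $X^{q^n}-X$. In the form given in \cite{KG}, these are the \emph{generalized Gabidulin codes}
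\[
\cG_{k,s}=\langle X,X^{q^s},\ldots,X^{q^{s(k-1)}}\rangle_{\Fn},\qquad \gcd(s,n)=1 .
\]
Their minimum distance is $n-k+1$, because a nonzero polynomial of $q^s$-degree $b$ has a kernel of dimension at most $b$. Every subcode of $\cG_{t+1,s}$ therefore has minimum distance at least $n-t$. The twisted Gabidulin codes \cite{She} are subcodes of this kind. It is natural to ask whether low degree is the \emph{only} reason for an $\Fn$-linear code to have minimum distance close to $n$.

In dimension two this is a question about linear sets of the projective line. For $f\in\cL$ and $\lambda\in\Fn$, the integer
\[
w_f(\lambda):=\dim_{\fq}\ker(f-\lambda X)
\]
is the weight of the point $\langle(1,\lambda)\rangle$ in the linear set defined by the graph of $f$. The polynomial is \emph{scattered} if all weights are at most one \cite{BL,She}. Codes of higher dimension and large distance correspond to \emph{evasive subspaces} \cite{BCMT}.

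Much of the classification effort has been devoted to \emph{exceptional} objects, namely those that keep their defining property over infinitely many extensions of $\Fn$. For scattered polynomials see \cite{BZ,BM,FM,BGZ}, for maximum rank distance (MRD) codes see \cite{BZZ}, and for polynomials with few points of weight larger than one see \cite{BMZZ}. Bartoli, Marino, Neri and Vicino \cite{BMNV} placed exceptional scattered polynomials and MRD codes in the common framework of exceptional sequences, in which square codes correspond to sequences of order one. These works rely on curves or function fields attached to the polynomials, and so they require the $q$-degree to be small compared with $n$. For polynomials of arbitrary degree, the scattered ones have been classified when $n\le5$ \cite{CZ,LP}, and all weight distributions are known for $n=5$ \cite{DV}. In ambient spaces of large dimension, on the other hand, optimal examples can be found by probabilistic methods \cite{GN,Gia}.

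\medskip

In this paper we answer the question above when $n$ is prime and $q$ is at least a fixed power of $n$. Our main result, Theorem \ref{thm:main}, states that for every $t$ there is a constant $B$, independent of $n$ and $q$, such that for $q\ge n^B$ every $f\in\cL$ satisfies one of the following:
\begin{enumerate}
\item $f\circ P=R$ for some $s$ and some $q^s$-polynomials $P\ne0$ and $R$ of $q^s$-degree at most $B$;
\item $w_f(\lambda)\ge t$ for at least $q^{n-B}$ elements $\lambda\in\Fn$.
\end{enumerate}
Conversely, in case (a) all weights are at most $B$, unless $f$ is within rank distance $B$ of a scalar map. So bounded weights characterize the quotients of two polynomials of bounded degree, apart from this trivial exception.

We deduce in Theorem \ref{thm:codes} that every $\Fn$-linear code $\cC\subseteq\cL$ of minimum distance at least $n-t$ satisfies
\[
\cC\circ g\subseteq\cG_{B,s}
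\]
for some $s$ and some $g$ of rank larger than $n-B$, where again $B$ depends only on $t$. It follows that, in this range and up to bounded codimension, \emph{every} evasive subspace of order one is exceptional; see Corollary \ref{cor:evasive}. We also obtain a restriction on scattered subspaces close to the Blokhuis--Lavrauw bound in any dimension; see Theorem \ref{thm:scattered}. The constant $B$ comes from a compactness argument and is not explicit. The main theorem is false as stated for even $n$; see Remark \ref{rem:even}.

Let us describe the proof. The elements $\lambda$ with $w_f(\lambda)\ge t$ are the rational points of a determinantal variety $D_t$, defined by the Dickson matrix $A$ of $f$. The use of such varieties in prime degree goes back to Menichetti's work on semifields \cite{Men}. There the variety is a hypersurface, and one can factor its equation. Ours has higher codimension, and we do not determine its components. We construct instead, by linear algebra, a subvariety of $D_t$ of bounded codimension which is defined over $\Fn$. If it is in sufficiently general position, it lies in an absolutely irreducible subvariety of $D_t$ defined over $\fq$, and (b) follows. Otherwise the entries of $(A-\diag(z_i))^{-1}$ satisfy certain quadratic relations. An analysis of poles turns these into an off-diagonal block of $A$ of small rank, and an isoperimetric argument in $\mathbb Z/n\mathbb Z$ then gives (a).

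Section \ref{sec:prel} collects the tools we need on varieties, linearized polynomials and codes. Section \ref{sec:cuts} contains the isoperimetric argument, Section \ref{sec:points} the construction of points of large weight, and Section \ref{sec:relations} the study of the quadratic relations. The main theorem and its consequences are proved in Section \ref{sec:main}, and Section \ref{sec:open} lists some open problems.

\section{Definitions and preliminary results}\label{sec:prel}

Unless otherwise stated, $n$ is a prime. We put $\Zn=\mathbb Z/n\mathbb Z$ and $\K=\overline{\mathbb F}_q$. The complement of $S\subseteq\Zn$ is $S^c$, and $M[I,J]$ is the submatrix of $M$ with rows in $I$ and columns in $J$.

\subsection{Algebraic varieties over a finite field}

We use B\'ezout's inequality in the following form; see \cite[Section 12.3]{Ful}. If an affine algebraic set over any field is defined by polynomials of degree at most $\delta\ge1$, then the degrees of its irreducible components of codimension at most $c$ sum to at most $\delta^c$. Recall also that taking the closure of a linear image does not increase the degree.

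Define $\Phi:\K^{\Zn}\to\K^{\Zn}$ by $\Phi(v)_i=v_{i-1}^q$. Its fixed points are the vectors $(\lambda^{q^i})_i$ with $\lambda\in\Fn$, and $\Phi^n$ raises all coordinates to the power $q^n$. In a basis consisting of fixed points, $\Phi$ is the usual Frobenius map. Hence an irreducible $\Phi$-stable variety is an absolutely irreducible variety over $\fq$, and the effective Lang--Weil bound reads as follows.

\begin{theorem}[\cite{CM}]\label{thm:CM}
Let $Z\subseteq\K^{\Zn}$ be an irreducible $\Phi$-stable variety of dimension $r>0$ and degree $\delta$. If $q>2(r+1)\delta^2$, then the number of fixed points of $\Phi$ on $Z$ differs from $q^r$ by at most $(\delta-1)(\delta-2)q^{r-1/2}+5\delta^{13/3}q^{r-1}$.
\end{theorem}

In particular, if $\delta\le n^N$ and $q\ge n^{5N+5}$, there are at least $q^r/2$ fixed points.

\subsection{Linearized polynomials and their rational degree}

Let $s\in\Zn\setminus\{0\}$. The $q^s$-polynomials $\sum_ia_iX^{q^{si}}$ over $\Fn$ form a skew polynomial ring under composition. By their \emph{degree} we mean the $q^s$-degree. The following facts are standard; see \cite{Ore,GQ}.
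\begin{itemize}
\item[(O1)] A nonzero $q^s$-polynomial of degree $b$ has a kernel of dimension at most $b$ in $\Fn$. Every $\fq$-subspace of dimension $b$ is the kernel of such a polynomial. Taking adjoints for the trace form, which replaces $s$ by $-s$, every subspace of codimension $b$ is the image of such a polynomial.
\item[(O2)] Given $P\ne0$ and $R$, there are $P'\neq0$ and $R'$ with $R\circ P'=P\circ R'$, $\deg P'\le\deg P$ and $\deg R'\le\deg R$.
\end{itemize}

\begin{definition}
The \textbf{rational degree} $\rdeg(f)$ of $f\in\cL$ is the least $B$ such that $f\circ P=R$ on $\Fn$ for some $s\ne0$ and some $q^s$-polynomials $P\ne0$ and $R$ of degree at most $B$.
\end{definition}

\begin{remark}\label{rem:converse}
Clearly $\rdeg(f)<n$. If $\rdeg(f)\le B$, then $(f-\lambda X)\circ P=R-\lambda P$. By (O1), either $w_f(\lambda)\le B$, or $R=\lambda P$ and $\rk(f-\lambda X)\le B$.
\end{remark}

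The \textbf{Dickson matrix} of $f=\sum_ja_jX^{q^j}$ is $A=(a_{j-i}^{q^i})_{i,j\in\Zn}$. It has the same rank as $f$ and satisfies $f(x)^{q^i}=\sum_jA_{ij}x^{q^j}$. The adjoint $f^\top$ has Dickson matrix $A^\top$. We define the \textbf{cut rank} of $S\subseteq\Zn$ by
\[
\rho_f(S):=\rk A[S,S^c].
\]
This function is invariant under translations. Moreover, $|S|+\rho_f(S)$ is the dimension of the span of the rows of $A$ and of the identity matrix indexed by $S$. Hence $\rho_f$ is \textbf{submodular}:
\[
\rho_f(S\cup S')+\rho_f(S\cap S')\le\rho_f(S)+\rho_f(S').
\]

\begin{lemma}\label{lem:rational}
Let $T$ be a subset of an arithmetic progression with $B+1$ terms in $\Zn$. If $\rho_f(T)<|T|$ or $\rho_f(T^c)<|T|$, then $\rdeg(f)\le2B$.
\end{lemma}

\begin{proof}
We may assume $T\subseteq\{0,s,\ldots,Bs\}$ with $s\ne0$. If $\rho_f(T)<|T|$, then a nontrivial combination of the rows of $A$ indexed by $T$ is supported on $T$. This means that $P\circ f=R$ for $q^s$-polynomials $P\ne0$ and $R$ of degree at most $B$. With $P',R'$ as in (O2) we get $P\circ(f\circ P'-R')=0$, so $f\circ P'-R'$ has rank at most $B$. By (O1) its kernel is the image of some $M\ne0$ of degree at most $B$, and $f\circ(P'\circ M)=R'\circ M$.

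If $\rho_f(T^c)<|T|$, we obtain in the same way $P\circ f^\top=R$, that is, $f\circ P^\top=R^\top$.
\end{proof}

\subsection{The generic resolvent}

Let $z_i$, $i\in\Zn$, be indeterminates. The \textbf{generic resolvent} of $f$ is the matrix
\[
G:=(A-\diag(z_i))^{-1}
\]
over the field $\Fn(z)$. Writing $\partial_j=\partial/\partial z_j$, we have
\begin{equation}\label{eq:deriv}
\partial_jG_{kl}=G_{kj}G_{jl}.
\end{equation}
We need the K\"onig--Egerv\'ary theorem for mixed matrices.

\begin{theorem}[\cite{HL}, {\cite[Section 4.2]{Mur}}]\label{thm:mixed}
Let $M=M_0+M_1$, where $M_0$ has entries in a field and the nonzero entries of $M_1$ are algebraically independent over that field. Then there are a set $I'$ of rows and a set $J'$ of columns such that $M_1[I',J']=0$ and $\rk M$ equals $\rk M_0[I',J']$ plus the number of rows outside $I'$ plus the number of columns outside $J'$.
\end{theorem}

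\begin{lemma}\label{lem:link}
If $I,J\subseteq\Zn$ are disjoint, there is a set $S$ with $I\subseteq S\subseteq J^c$ and $\rho_f(S)\le\rk G[I,J]$.
\end{lemma}

\begin{proof}
Put $H=G^{-1}$. The map $v\mapsto Gv$ identifies the kernel of $G[I,J]$ with that of $H[J^c,I^c]$, so $\rk G[I,J]=\rk H[J^c,I^c]+|I|+|J|-n$. By Theorem \ref{thm:mixed} there are disjoint sets $I'\subseteq J^c$ and $J'\subseteq I^c$ with
\[
\rk G[I,J]=\rk A[I',J']+n-|I'|-|J'|.
\]
Take $S=I\cup I'$. Then $A[S,S^c]$ arises from $A[I',J']$ by adding $n-|I'|-|J'|$ rows and columns in total.
\end{proof}

\subsection{Rank-metric codes and evasive subspaces}

A \textbf{code} is an $\Fn$-subspace $\cC$ of $\cL$. Its \textbf{minimum distance} $d$ is the least rank of a nonzero element, and the Singleton-like bound \cite{Del} gives $\dim_{\Fn}\cC\le n-d+1$.

An $\fq$-subspace $U$ of $V(k,q^n)$ is \textbf{$(h,t)$-evasive} if it meets every $h$-dimensional $\Fn$-subspace in $\fq$-dimension at most $t$. It is \textbf{scattered} if it is $(1,1)$-evasive, that is, if $U\cap\lambda U=\{0\}$ for all $\lambda\in\Fn\setminus\fq$. In that case $\dim_{\fq}U\le kn/2$, which is the Blokhuis--Lavrauw bound \cite{BL}.

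Following \cite{BMNV}, a sequence $\cF=(f_1,\ldots,f_k)$ of univariate linearized polynomials is said to have \textbf{order one}, and it defines the subspace
\[
U_{\cF}=\{(f_1(x),\ldots,f_k(x)):x\in\Fn\}.
\]
We call $\cF$ \textbf{exceptional $(h,t)$-evasive} if the corresponding subspace of $V(k,q^{n\ell})$ is $(h,t)$-evasive for infinitely many $\ell$.

\section{Cuts of small rank}\label{sec:cuts}

In this section we show that a cut of small rank with two large sides forces the hypothesis of Lemma \ref{lem:rational}. The appropriate notion of largeness is the following.

\begin{definition}
A \textbf{$d$-cube} in an abelian group is a set $x+\{0,a_1\}+\cdots+\{0,a_d\}$ with all $a_i\ne0$.
\end{definition}

The next lemma is a version of the cube lemma of Hilbert and Szemer\'edi.

\begin{lemma}\label{lem:cube}
Let $S$ be a finite subset of an abelian group with $|S+S|\le\kappa|S|$. If $|S|\ge2\kappa$, then $|S\cap(S+a)|\ge|S|/(2\kappa)$ for some $a\ne0$. If $|S|$ is large enough in terms of $\kappa$ and $d$, then $S$ contains a $d$-cube.
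\end{lemma}

\begin{proof}
Put $r(a)=|S\cap(S+a)|$. Then $\sum r(a)=|S|^2$, and $\sum r(a)^2\ge|S|^4/|S+S|$ by the Cauchy--Schwarz inequality. So $r(a)\ge|S|/\kappa-1$ for some $a\ne0$. The set $S'=S\cap(S+a)$ satisfies $|S'+S'|\le2\kappa^2|S'|$ and $S'+\{0,-a\}\subseteq S$. The second claim follows by induction on $d$.
\end{proof}

The proof below uses a smallest minimizing set, as in Hamidoune's isoperimetric method \cite{Ham}.

\begin{prop}\label{prop:iso}
For every integer $\gamma\ge0$ there is $B$ with the following property. Let $n>B$, and let $\rho$ be a submodular, translation invariant function on the subsets of $\Zn$ with values in the nonnegative integers. Suppose that $\rho(S)\le\gamma$ for some $S$ such that both $S$ and $S^c$ contain a $(\gamma+1)$-cube. Then some subset $T$ of an arithmetic progression with $B+1$ terms satisfies $\rho(T)<|T|$ or $\rho(T^c)<|T|$.
\end{prop}

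\begin{proof}
Call $S$ \emph{$d$-large} if both $S$ and $S^c$ contain a $d$-cube, and let $\gamma_d$ be the minimum of $\rho$ on $d$-large sets. As $0\le\gamma_0\le\cdots\le\gamma_{\gamma+1}\le\gamma$, there is $d\le\gamma$ with $\gamma_d=\gamma_{d+1}=:c$. Let $S$ be a smallest $(d+1)$-large set with $\rho(S)=c$. Replacing $\rho$ by $S\mapsto\rho(S^c)$ if necessary, we may assume $|S|\le n/2$. By minimality,
\begin{equation}\label{eq:atom}
\rho(S')>c\quad\text{if $S'$ contains a $(d+1)$-cube and is properly contained in a translate of $S$.}
\end{equation}
Fix a $(d+1)$-cube $\Sigma\subseteq S$. Since $\rho\ge0$, the value of $\rho$ on a union or an intersection of sets is at most the sum of its values on them.

\emph{Step 1: $|S+S|\le\kappa|S|$, where $\kappa=(c+1)2^{d+1}$.} Start from $W=S+\Sigma$, for which $\rho(W)\le c2^{d+1}$. Suppose that $S+x\not\subseteq W$ for some $x\in S$. The set $W\cap(S+x)$ contains $\Sigma+x$, so \eqref{eq:atom} and submodularity give $\rho(W\cup(S+x))<\rho(W)$. Replace $W$ by this union and repeat. After at most $c2^{d+1}$ steps, $W$ contains $S+S$.

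\emph{Step 2: $|S|\le M$ for some $M=M(\gamma)$.} Suppose that $|S|$ is large. By Lemma \ref{lem:cube} there is $a\ne0$ such that $S'=S\cap(S+a)$ has at least $|S|/(2\kappa)$ elements and contains a $(d+1)$-cube. Since $n$ is prime, $S'\ne S$, and so $\rho(S')>c$. The complement of $S\cup(S+a)$ has $n-2|S|+|S'|\ge n/(4\kappa)$ elements, so it contains a $(d+1)$-cube as well. Hence $\rho(S\cup(S+a))\ge c$, contradicting submodularity.

\emph{Step 3: construction of $T$.} Write $\Sigma=\Sigma'+\{0,a\}$ with $\Sigma'$ a $d$-cube, and put $S_j=S+\{0,a,\ldots,ja\}$. The set $S_j\cap(S+(j+1)a)$ contains a translate of $\Sigma'$ and lies in a translate of $S$. It is thus $d$-large, and $\rho$ is at least $c$ on it. By induction, $\rho(S_j)\le c$ for all $j$. Take $j=Mc$ and
\[
T=\bigcap_{x\in S}(S_j-x).
\]
Then $T\supseteq\{0,a,\ldots,ja\}$, so $\rho(T)\le Mc<|T|$ provided that $n>j$.

Let $y\in T$. For each $x\in S$ choose $x'\in S$ with $y+x\in x'+\{0,a,\ldots,ja\}$. The map $x\mapsto x'$ has a cycle of some length $\ell\le M$, and summing along it gives $\ell y\in\{0,a,\ldots,\ell ja\}$. Therefore $M!\,T\subseteq\{0,a,\ldots,M!\,ja\}$. Since $M!$ is invertible modulo $n$ when $n>M$, the claim follows.
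\end{proof}

\section{Points of large weight}\label{sec:points}

For $f\in\cL$ with Dickson matrix $A$, let
\[
D_t:=\{v\in\K^{\Zn}:\rk(A-\diag(v_i))\le n-t\}.
\]
This set is $\Phi$-stable, and its fixed points correspond to the elements $\lambda$ with $w_f(\lambda)\ge t$. It is defined by polynomials of \emph{partial degree} at most one, that is, of degree at most one in each variable.

\subsection{Descent from $\Fn$ to $\fq$}

\begin{definition}
An irreducible variety $Z\subseteq\K^{\Zn}$ is \textbf{free off} $J\subseteq\Zn$ if its projection to $\K^{J^c}$ is dominant.
\end{definition}

\begin{lemma}\label{lem:bezout}
Let $W\subseteq\K^{\Zn}$ be defined by polynomials of partial degree at most $d\ge1$, and let $|J|=c$ with $1\le c<n$.
\begin{enumerate}
\item At most $(cd)^c$ components of $W$ are free off $J$.
\item If $Z\ne Z'$ are two such components, then some polynomial of partial degree at most $((c+1)d)^{c+1}$ vanishes on $Z'$ but not on $Z$.
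\end{enumerate}
\end{lemma}

\begin{proof}
Use the subscript $\eta$ for the generic fibre over $\K^{J^c}$. The components of $W$ which are free off $J$ correspond to the components of $W_\eta$, and $W_\eta$ is defined by equations of degree at most $cd$ in $c$ variables. This proves (a).

For (b), let $r=\dim Z'_\eta<c$ and take a geometric point $v$ of $Z_\eta\setminus Z'_\eta$. A general linear map $\pi$ from $c$-space to $(r+1)$-space is finite on $Z'_\eta$ and satisfies $\pi(v)\notin\pi(Z'_\eta)$. As $\K$ is infinite, we may choose $\pi$ over $\K$. The closure of $(\mathrm{id}\times\pi)(Z')$ is a hypersurface of $\K^{J^c}\times\K^{r+1}$. If $p$ is its irreducible equation, then $p\circ(\mathrm{id}\times\pi)$ vanishes on $Z'$ and not on $Z$.

To bound its partial degree, fix $i\notin J$ and work over the field $\K(z_j:j\notin J\cup\{i\})$. There $W$ is defined by equations of degree at most $(c+1)d$ in $c+1$ variables. The polynomial $p$ remains irreducible by Gauss's lemma, and it defines the closure of a linear image of a component of $W$. So its total degree in $z_i$ and the last $r+1$ variables is at most $((c+1)d)^{c+1}$.
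\end{proof}

The next proof is a quantitative form of the decomposition--intersection procedure; see \cite{FJ}. The point is that the bound on the number of relevant components does not depend on $n$.

\begin{prop}\label{prop:descent}
For every $c\ge1$ there is $N=N(c)$ with the following property. Let $Y\subseteq D_t$ be an irreducible $\Phi^n$-stable variety, and let $|J|\le c$. Suppose that $Y$ is free off $J+a$ for more than $N$ elements $a\in\Zn$. Then $D_t$ contains an irreducible $\Phi$-stable variety of dimension at least $n-c$ and degree at most $n^N$.
\end{prop}

\begin{proof}
Put $d_0=1$, $d_{i+1}=((c+1)d_i)^{c+1}$ and $N=d_{c+1}$. The hypothesis gives $n>N$, and we may enlarge $J$ so that $|J|=c$. Starting from $W_0=D_t$, we construct $\Phi$-stable algebraic sets $W_0\supseteq W_1\supseteq\cdots\supseteq Y$ such that $W_i$ is defined by polynomials of partial degree at most $d_i$, and all its components containing $Y$ have codimension at least $i$ in $\K^{\Zn}$. Since $Y$ has codimension at most $c$, this forces $i\le c$.

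Let $Z$ be a component of $W_i$ containing $Y$. For more than $N$ integers $a\in\{0,\ldots,n-1\}$, the component $\Phi^{-a}(Z)$ is free off $J$. By Lemma \ref{lem:bezout}(a), two of these coincide, so $\Phi^b(Z)=Z$ for some $0<b<n$. As $n$ is prime, there is $u$ with $un\equiv1\pmod b$. Then
\[
\Phi(Z)=\Phi^{un}(Z)\supseteq\Phi^{un}(Y)=Y.
\]
Thus $\Phi$ permutes the components $Z_1,\ldots,Z_r$ of $W_i$ which contain $Y$.

If $r=1$, then $Z_1$ is the required variety, since $\deg Z_1\le(nd_c)^c\le n^{2c}\le n^N$. If $r>1$, let $W_{i+1}$ be the zero set of all polynomials of partial degree at most $d_{i+1}$ vanishing on $Z_1\cap\cdots\cap Z_r$. It is $\Phi$-stable and lies between $Y$ and $W_i$. By Lemma \ref{lem:bezout}(b), applied to a translate of $J$, it contains none of the $Z_j$. So each of its components containing $Y$ is properly contained in some $Z_j$, and has codimension at least $i+1$. The process must therefore stop with $r=1$.
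\end{proof}

\subsection{A subvariety defined over $\Fn$}

\begin{lemma}\label{lem:completion}
For every $t\ge1$ there is $m=m(t)$ with the following property. If $|T|=m$ and $M$ is a $T\times T$ matrix over a field $F$, then there are $T'\subseteq T$ and $\nu_i\in F$, $i\in T'$, such that $M[T',T']+\diag(\nu_i)$ has corank at least $t$.
\end{lemma}

\begin{proof}
Put $m(0,e)=0$ and $m(t,e)=2m(t-1,e+1)+e+1$. We prove the following by induction on $t$. Let $|T|=m(t,e)$, let $V$ be an $F$-space of dimension at least $|T|-e$, and let $\pi_i:V\to F^2$, $i\in T$, be linear maps. Then there are one-dimensional subspaces $L_i\subseteq F^2$ with $\dim\bigcap_i\pi_i^{-1}(L_i)\ge t$.

For $t\ge1$, choose $I\subseteq T$ of size $m(t-1,e+1)$. As $\dim V>2|I|$, some $v\ne0$ is killed by all $\pi_i$ with $i\in I$. For $j\notin I$ choose $L_j\ni\pi_j(v)$. The space $\bigcap_{j\notin I}\pi_j^{-1}(L_j)$ contains $v$ and has dimension at least $|I|-e$. Apply the induction hypothesis to $I$ and a complement of $\langle v\rangle$ in this space. Together with $v$, this gives $t$ independent vectors.

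Now take $m=m(t,0)$, $V=F^T$ and $\pi_i(v)=(v_i,(Mv)_i)$. Let $T'$ consist of the indices with $L_i\ne\langle(0,1)\rangle$, and define $\nu_i$ by $L_i=\langle(1,-\nu_i)\rangle$.
\end{proof}

\begin{prop}\label{prop:relations}
Let $t\ge1$, $m=m(t)$, $c=m^2$, $N=N(c)$ and $\varepsilon=((N+cm)/n)^{1/c}$. Suppose that $q\ge n^{5N+5}$ and that $w_f(\lambda)\ge t$ for fewer than $q^{n-c}/2$ elements $\lambda$. Then for every $T\subseteq\Zn$ of size $m$ there are $l\in T$ and $b_{ij}\in\Fn(z)$, with $b_{ll}=1$, such that
\begin{equation}\label{eq:relation}
\sum_{i,j\in T}b_{ij}\,G_{ik}G_{kj}=0
\end{equation}
for all but at most $\varepsilon n$ indices $k\in\Zn$.
\end{prop}

\begin{proof}
We may assume $\varepsilon<1$. Suppose that the claim fails for $T$. Let $E_{ll}$, $l\in T$, be the diagonal matrix units, and put
\[
M_k:=\partial_kG[T,T]=(G_{ik}G_{kj})_{i,j\in T}.
\]
Then every $\Fn(z)$-space of matrices which misses some $E_{ll}$ misses $M_k$ for more than $\varepsilon n$ indices $k$. Call $(k_1,\ldots,k_c)\in\Zn^c$ \emph{good} if the span of $M_{k_1},\ldots,M_{k_c}$ contains all the $E_{ll}$. Choose the indices one at a time, increasing the span as long as it misses some $E_{ll}$. Since the space of all matrices has dimension $c$, this gives more than $(\varepsilon n)^c=(N+cm)n^{c-1}$ good tuples. So some tuple has more than $N+cm$ good translates, and at most $cm$ of them meet $T$.

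Apply Lemma \ref{lem:completion} to the off-diagonal part of $G[T,T]$, over the field generated by its entries. With $\mu_i=G_{ii}-\nu_i$, the matrix $G[T',T']-\diag(\mu_i)$ has corank at least $t$. Note that $T'$ and the $\mu_i$ do not depend on any tuple.

Let $J$ be the set of entries of a good tuple disjoint from $T$. For every $l\in T$, some $\Fn(z)$-linear combination $\delta_l$ of the $\partial_k$, $k\in J$, maps $G[T,T]$ to $E_{ll}$. This derivation kills the $z_i$ with $i\notin J$, and it kills the $\nu_i$. Hence $\delta_l(\mu_i)$ is $1$ if $i=l$ and $0$ otherwise. It follows that $\mu_i\ne0$, and that the differentials $dz_i$ ($i\notin J$) and $d\mu_i$ ($i\in T'$) are linearly independent.

Define $z_i'=z_i+1/\mu_i$ for $i\in T'$ and $z_i'=z_i$ otherwise. Let $Y$ be the closure of the image of the rational map $z\mapsto z'$. It is irreducible, and it is $\Phi^n$-stable since the map is defined over $\Fn$. We have
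\[
G\cdot(A-\diag(z'_i))=\mathrm{Id}-G\cdot\diag(z'_i-z_i),
\]
and the right-hand side has the same corank as $\diag(\mu_i)-G[T',T']$. So $Y\subseteq D_t$. The differentials $dz'_i$, $i\notin J$, are linearly independent, so $Y$ is free off $J$.

This holds for more than $N$ translates of one set of size at most $c$. By Proposition \ref{prop:descent} and Theorem \ref{thm:CM}, $\Phi$ has at least $q^{n-c}/2$ fixed points on $D_t$, a contradiction.
\end{proof}

\section{Quadratic relations in the resolvent}\label{sec:relations}

We now show that relations of the form \eqref{eq:relation} force large submatrices of $G$ to have small rank. Only the identity \eqref{eq:deriv} is needed, and it is convenient to work with infinite matrices.

Let $F$ be a field, $\Gamma$ a set and $G$ a $\Gamma\times\Gamma$ matrix over $F$. Suppose that derivations $\partial_j$ of $F$, $j\in\Gamma$, satisfy \eqref{eq:deriv}. Let $\cU$ be an ultrafilter on $\Gamma$; \emph{almost all} refers to $\cU$. The ultrapower $E=F^\Gamma/\cU$ is a regular extension of $F$, being an elementary one. In particular it is separable, and $E\otimes E$ is a domain, where the tensor product is over $F$. Each $\partial_j$ acts coordinatewise on $E$, and hence on $E\otimes E$ and on its field of fractions.

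Let $g_l\in E$ be the class of the column $k\mapsto G_{kl}$, and let $h_l\in E$ be the class of the row $k\mapsto G_{lk}$. Then
\begin{equation}\label{eq:gh}
\partial_jg_l=G_{jl}\,g_j,\qquad \partial_jh_l=G_{lj}\,h_j.
\end{equation}
For $F$-subspaces $V,W\subseteq E$, we write $VW$ for the span of the products of their elements.

\begin{prop}\label{prop:poles}
Let $T_0\subseteq\Gamma$ be finite, $V_0=\langle g_i:i\in T_0\rangle_F$ and $W_0=\langle h_i:i\in T_0\rangle_F$. Suppose that for almost all $l$ there are $x_l\in V_0$ and $y_l\in W_0$ with
\begin{equation}\label{eq:quadric}
(g_l-x_l)(h_l-y_l)\in V_0W_0.
\end{equation}
Then there is $\Omega\in\cU$ such that $\langle g_l:l\in\Omega\rangle_F$ or $\langle h_l:l\in\Omega\rangle_F$ has finite dimension.
\end{prop}

\begin{proof}
The subfield $F_0$ generated by the entries of $G$ is stable under the $\partial_j$. Expanding \eqref{eq:quadric} and applying an $F_0$-linear retraction $F\to F_0$ to its coefficients, we may assume $F=F_0$. Suppose that the conclusion fails. Then every finite-dimensional subspace of $E$ misses $g_l$ and $h_l$ for almost all $l$.

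\medskip
\emph{Step 1: almost all $g_j$ are algebraic over one finitely generated extension of $F$.} Fix $l$ satisfying \eqref{eq:quadric} with $g_l\notin V_0$ and $h_l\notin W_0$. Put $T_1=T_0\cup\{l\}$ and $E_1=F(g_i,h_i:i\in T_1)$. We have a relation $\sum_{i,i'\in T_1}\beta_{ii'}g_ih_{i'}=0$ over $F$ such that the tensor $\sum\beta_{ii'}g_i\otimes h_{i'}$ is nonzero. Applying $\partial_j$ and using \eqref{eq:gh}, we get
\[
g_j\sum\beta_{ii'}G_{ji}h_{i'}+h_j\sum\beta_{ii'}G_{i'j}g_i\in E_1.
\]
Since the tensor is nonzero, both sums are nonzero elements of $E_1$ for almost all $j$. Solving for $h_j$ and substituting in \eqref{eq:quadric} for the index $j$, we find an equation of degree exactly two for $g_j$ over $E_1$.

\medskip
\emph{Step 2: the entries of $G$ are values of a rational function.} By Step 1 there are $g_{i_1},\ldots,g_{i_r}$ which are linearly independent but algebraically dependent over $F$. By separability, they satisfy a polynomial equation $p=0$ over $F$ at which some partial derivative $p_e$ does not vanish. Let $\Omega_0\in\cU$ be the set of those $k$ with $p(G_{ki_1},\ldots,G_{ki_r})=0$.

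Since $F=F_0$, for every $\alpha\in F$ the function $l\mapsto\partial_l\alpha$ is a polynomial over $F$ in finitely many rows and columns of $G$. So, applying $\partial_l$ to the last equation, we obtain
\begin{equation}\label{eq:ab}
b(k,l)\,G_{kl}=a(k,l)\qquad\text{for all }k\in\Omega_0,\ l\in\Gamma,
\end{equation}
where
\[
b(k,l)=\sum_{e=1}^rp_e(G_{ki_1},\ldots,G_{ki_r})\,G_{li_e}.
\]
Here $a$ and $b$ are fixed polynomials over $F$ in $G_{ki},G_{ik},G_{li},G_{il}$, with $i$ in a finite set $T_2\supseteq T_0$. They define elements of $\cO\otimes\cO$, where $\cO=F[g_i,h_i:i\in T_2]$. The element $b$ is nonzero, because the $g_{i_e}$ are linearly independent.

Thus $\Theta=a/b$ is a rational function on $\cA\times\cA$, where $\cA=\Spec\cO$ is a geometrically integral variety. Inverting one nonzero element of $\cO$, we may assume that $\cA$ is smooth and that every component of the polar set $\Delta$ of $\Theta$ dominates both factors.

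Evaluating the generators of $\cO$ at $k$ gives, for almost all $k$, a point $u_k\in\cA(F)$. Every $\varphi\in\cO$ is the class of $k\mapsto\varphi(u_k)$. Hence every nonempty open subset of $\cA$ contains $u_k$ for almost all $k$. By \eqref{eq:ab}, for almost all $j$,
\begin{equation}\label{eq:slices}
g_j=\Theta(\,\cdot\,,u_j)\quad\text{and}\quad h_j=\Theta(u_j,\,\cdot\,)\quad\text{in }F(\cA)\subseteq E.
\end{equation}
If $\Delta$ were empty, then $\Theta\in\cO\otimes\cO$, and almost all $g_j$ would lie in one finite-dimensional space. So $\Delta\ne\emptyset$.

From now on, points and components are taken over $\overline F$. For $u\in\cA$ put
\[
\Delta^u=\{v:(v,u)\in\Delta\},\qquad\Delta_u=\{v:(u,v)\in\Delta\}.
\]
For $u$ in a dense open set, these are nonempty of pure codimension one, and they are the polar sets of $\Theta(\cdot,u)$ and $\Theta(u,\cdot)$.

\medskip
\emph{Step 3: $\Delta^u\times\Delta_u\subseteq\Delta$ for all $u$ in a dense open set.} Applying $\partial_j$ to \eqref{eq:ab} and multiplying by $b$, we see that $\partial_j\Theta=g_j\otimes h_j$. By \eqref{eq:gh} and \eqref{eq:slices}, for almost all $j$ the derivation $\partial_j$ maps $\cO$ into $F(\cA)$. Fix such a $j$. If $\omega$ and $\omega\Theta$ belong to $\cO\otimes\cO$, then
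\begin{equation}\label{eq:residue}
\omega^2\,(g_j\otimes h_j)=\omega\,\partial_j(\omega\Theta)-\omega\Theta\,\partial_j\omega\in F(\cA)\otimes\cO+\cO\otimes F(\cA).
\end{equation}

Extend scalars to $\overline F$. Let $\Pi$ and $\Pi'$ be prime divisors along which $g_j$ and $h_j$, respectively, have a pole, and let $\cO_\Pi$ and $\cO_{\Pi'}$ be their local rings. Multiply \eqref{eq:residue} by nonnegative powers of uniformizers in the two factors, so that both poles become simple. The right-hand side maps to zero in
\[
(\overline F(\cA)/\cO_\Pi)\otimes_{\overline F}(\overline F(\cA)/\cO_{\Pi'}).
\]
The classes with simple poles form a subspace isomorphic to the domain $\overline F(\Pi)\otimes_{\overline F}\overline F(\Pi')$. In it, the left-hand side is the restriction of $\omega^2$ times a nonzero element. Hence $\omega$ vanishes on $\Pi\times\Pi'$.

The common zero set of all these $\omega$ is $\Delta$, so $\Pi\times\Pi'\subseteq\Delta$. This proves the inclusion $\Delta^u\times\Delta_u\subseteq\Delta$ for $u=u_j$ and almost all $j$. The set of all $u$ satisfying it is constructible and dense, so it contains a dense open set.

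\medskip
\emph{Step 4: $\Delta$ is symmetric.} Choose a dense open set $\cA^\circ$ on which Step 3 applies and on which $\Delta^u$ has a constant number of components, all of codimension one. Let $(u,v)\in\Delta$ with $u,v\in\cA^\circ$; such pairs are dense in $\Delta$. Since $v\in\Delta_u$, Step 3 gives $\Delta^u\subseteq\Delta^v$, and equality follows by counting components. As $u\in\Delta^v$, we get $(u,u)\in\Delta$. These points $u$ are dense in $\cA$, so $\Delta$ contains the diagonal. Therefore $v\in\Delta^v=\Delta^u$, that is, $(v,u)\in\Delta$.

\medskip
By Step 4 and \eqref{eq:slices}, the functions $g_l$ and $h_l$ have a common polar divisor for almost all $l$. But $x_l$, $y_l$ and all elements of $V_0W_0$ are regular on $\cA$. This contradicts \eqref{eq:quadric}.
\end{proof}

\section{The inverse theorem}\label{sec:main}

We can now combine the three previous sections.

\begin{theorem}\label{thm:main}
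For every $t\ge1$ there is $B=B(t)$ with the following property. Let $n$ be a prime, let $q\ge n^B$ be a prime power, and let $f\in\cL$. Then $\rdeg(f)\le B$, or $w_f(\lambda)\ge t$ for at least $q^{n-B}$ elements $\lambda\in\Fn$.
\end{theorem}

\begin{proof}
Suppose not. Then for every positive integer $B$ we may choose a counterexample $(n,q,f)$; we omit its dependence on $B$ from the notation. Note that $n>\rdeg(f)>B$. For large $B$, Proposition \ref{prop:relations} applies, and $\varepsilon\to0$ as $B\to\infty$.

That proposition singles out an element $l$ in each $m$-subset $T$ of $\Zn$. By the pigeonhole principle, there are a set $T_0$ of size $m-1$ and a set $L$ of size at least
\[
\binom nm\Big/\binom n{m-1}=\frac{n-m+1}{m}
\]
such that each $l\in L$ is the element singled out in $T_0\cup\{l\}$. For $l\in L$, let $N_l$ be the set of at most $\varepsilon n$ indices $k$ at which the corresponding relation \eqref{eq:relation} fails.

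We choose disjoint sets $\Omega_1,\Omega_2,\ldots\subseteq L$ in turn, for as long as possible. We require that $\Omega_i$ consists of $\lceil i/(2m)\rceil$ elements of an interval of length $i$, and that it avoids $N_l$ for all $l\in\Omega_1\cup\cdots\cup\Omega_{i-1}$. For fixed $i$ and large $B$, at least $n/(2m)$ elements of $L$ are available at step $i$. By averaging over intervals, $\Omega_i$ then exists.

Take the ultraproduct of these data along a nonprincipal ultrafilter on the integers $B$. From $\Zn$, $\Fn(z)$ and the generic resolvents we obtain an abelian group $\Gamma$, a field $F$, a $\Gamma\times\Gamma$ matrix $G$, and derivations $\partial_j$ satisfying \eqref{eq:deriv}. We also obtain finite sets $T_0,\Omega_1,\Omega_2,\ldots\subseteq\Gamma$ with the properties above.

The sets $\Omega\subseteq\Gamma$ with $|\Omega_i\setminus\Omega|=o(i)$ form a proper filter. Let $\cU$ be an ultrafilter containing it. For every member of $\cU$ there is $\theta>0$ such that it meets infinitely many $\Omega_i$ in at least $\theta i$ elements. By Lemma \ref{lem:cube}, every member of $\cU$ contains $d$-cubes for all $d$.

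If $l\in\Omega_i$, the relation \eqref{eq:relation} for $T_0\cup\{l\}$ holds at all $k\in\bigcup_{j>i}\Omega_j$, and this set belongs to $\cU$. Since $b_{ll}=1$, the relation can be written in the form \eqref{eq:quadric}. Thus Proposition \ref{prop:poles} applies. Suppose that the $g_l$ with $l\in\Omega\in\cU$ span a space of finite dimension $\gamma$; the case of the $h_l$ is symmetric.

Choose a $(\gamma+1)$-cube $J\subseteq\Omega$. The linear relations among the $g_l$, $l\in J$, hold coordinatewise on some member of $\cU$. Choose in it a $(\gamma+1)$-cube $I$ disjoint from $J$. Then $\rk G[I,J]\le\gamma$.

By \L o\'s's theorem, for infinitely many $B$ there are disjoint $(\gamma+1)$-cubes $I,J\subseteq\Zn$ for which the generic resolvent of $f$ satisfies $\rk G[I,J]\le\gamma$. Lemma \ref{lem:link} gives a set $S$ with $I\subseteq S$, $J\subseteq S^c$ and $\rho_f(S)\le\gamma$. By Proposition \ref{prop:iso} and Lemma \ref{lem:rational}, $\rdeg(f)$ is bounded in terms of $\gamma$ alone. For large $B$ this contradicts $\rdeg(f)>B$.
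\end{proof}

\begin{remark}
A polynomial of rational degree at most $B$ is determined by $s$, $P$, $R$ and its values on a complement of the image of $P$. So, for fixed $t$ and in the range of the theorem, only $q^{O(n)}$ of the $q^{n^2}$ elements of $\cL$ have all weights at most $t$. The order of the exponent is correct, since every polynomial of $q$-degree $t$ has this property when $1\le t<n$.
\end{remark}

\begin{remark}\label{rem:even}
The theorem does not extend as stated to even $n=2n'$, where $s$ is required to be coprime to $n$. Let $f=X^q+X^{q^{n'}}$. If $f(x)=\lambda x$, then $x^{q^{n'}}=\lambda x-x^q$. Applying this identity twice gives an equation of $q$-degree two for $x$, so all weights are at most two.

Suppose that $f\circ P=R$ with $P\ne0$ and $R$ of degree at most $B<n'-1$, and let $S\subseteq\{0,s,\ldots,Bs\}$ be the support of $P$. The set $S+n'$ does not meet the support of $R$, so it must equal $S+1$. Then $S$ is invariant under translation by $n'-1$, which has order at least $n'$. This is impossible.
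\end{remark}

\subsection{Codes of large minimum distance}

\begin{theorem}\label{thm:codes}
For every $t$ there is $B$ with the following property. Let $n$ be a prime, $q\ge n^B$, and let $\cC\subseteq\cL$ be a code of minimum distance at least $n-t$. Then there are $s\ne0$ and $g\in\cL$ with $\rk(g)>n-B$ such that $\cC\circ g\subseteq\cG_{B,s}$.
\end{theorem}

\begin{proof}
For $n\le B$ we have $\cG_{B,1}=\cL$, so we may assume that $n$ is large. Let $f_1,\ldots,f_k$ be a basis of $\cC$, so that $k\le t+1$. The image $V$ of $f_1$ has codimension at most $t$. Choose an invertible $h\in\cL$ such that $f_1\circ h$ is the identity on $V$.

Let $f$ be a nonzero element of $\cC'=\langle f_2,\ldots,f_k\rangle_{\Fn}$. On $V$, the map $f\circ h-\lambda X$ agrees with $(f-\lambda f_1)\circ h$. Hence all weights of $f\circ h$ are at most $2t$. By Theorem \ref{thm:main}, $\rdeg(f\circ h)\le B_0:=B(2t+1)$, and this is witnessed by one of the $n-1$ values of $s$. A vector space over $\Fn$ is not a union of $n-1$ proper subspaces. So we may choose the basis of $\cC'$ in such a way that
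\[
f_i\circ h\circ P_i=R_i,\qquad 2\le i\le k,
\]
where $P_i\ne0$ and $R_i$ are $q^s$-polynomials of degree at most $B_0$, all with the same $s$.

The same equation holds for $i=1$, if we take for $P_1=R_1$ a $q^s$-polynomial of degree at most $t$ with image $V$. By (O2) there is a common multiple $P=P_i\circ Q_i\ne0$ of degree at most $t+tB_0$. Put $g=h\circ P$. Then $\rk(g)\ge n-\deg P$, and $f_i\circ g=R_i\circ Q_i$ has degree at most $t+(t+1)B_0$.
\end{proof}

Conversely, if $\cC\circ g\subseteq\cG_{B,s}$ and composition with $g$ is injective on $\cC$, then $\cC$ has minimum distance larger than $n-B$. In Theorem \ref{thm:codes} this injectivity is automatic once $n\ge B+t$.

\begin{corollary}\label{cor:evasive}
For every $t$ there is $B$ with the following property. Let $n>B$ be a prime, $q\ge n^B$, $k\ge2$, and let $U$ be a $(k-1,t)$-evasive subspace of $V(k,q^n)$ of dimension at least $n-t$. Then $U$ contains a subspace $U_{\cF}$ of codimension at most $B$, where $\cF$ is an exceptional $(k-1,B)$-evasive sequence of $q^s$-polynomials of degree at most $B$.
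\end{corollary}

\begin{proof}
Intersecting with a hyperplane shows that $\dim_{\fq}U\le n+t$. Take an $\fq$-linear map $\Fn\to U$ of rank at least $n-t$. For large $n$, its coordinates $f_1,\ldots,f_k$ form a basis of a code of minimum distance at least $n-2t$. Let $s$ and $g$ be given by Theorem \ref{thm:codes}, with $1\le s<n$, and put $\cF=(f_1\circ g,\ldots,f_k\circ g)$. Then $U_{\cF}$ has bounded codimension in $U$, and the entries of $\cF$ are linearly independent $q^s$-polynomials of degree at most $B$. If $\gcd(\ell,s)=1$, every nontrivial $\mathbb F_{q^{n\ell}}$-combination of them has a kernel of dimension at most $B$ in $\mathbb F_{q^{n\ell}}$.
\end{proof}

\subsection{Scattered subspaces in higher dimension}

When $rn$ is odd, one might try to approach the Blokhuis--Lavrauw bound in $V(r,q^n)$ by enlarging a maximum, or nearly maximum, scattered subspace of a hyperplane. In our range this cannot succeed.

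\begin{theorem}\label{thm:scattered}
For every integer $e\ge1$ there is $B$ with the following property. Let $n>B$ be a prime, $q\ge n^B$ and $r\ge2$. Then every scattered subspace $U$ of $V(r,q^n)$ of dimension at least $rn/2-e$ meets each hyperplane in dimension less than $(r-1)n/2-e$.
\end{theorem}

\begin{proof}
Suppose that $U_0=U\cap H$ has dimension at least $(r-1)n/2-e$ for some hyperplane $H$. Since $U_0$ is scattered, its dimension is at most $(r-1)n/2$. So the image $\overline U$ of $U$ in $V(r,q^n)/H\cong\Fn$ has dimension at least $n/2-e$.

Let $\lambda\notin\fq$. The pairs $(u,u')\in U\times U$ with $u-\lambda u'\in H$ form a space of dimension $2\dim U_0+\dim(\overline U\cap\lambda\overline U)$. The map $(u,u')\mapsto u-\lambda u'$ embeds this space in $H$. Hence $\dim(\overline U\cap\lambda\overline U)\le2e$.

Passing to a subspace of $\overline U$, we may assume $n/2-e\le\dim\overline U\le n/2$. Enlarge $\overline U\times\overline U$ to an $n$-dimensional $\fq$-subspace $W$ of $\Fn^2$. All but at most $q+1$ points of $\mathrm{PG}(1,q^n)$ have weight at most $4e$ with respect to $W$. Some point has weight zero, so after a change of coordinates $W$ is the graph of some $f\in\cL$. For large $n$, Theorem \ref{thm:main} gives $\rdeg(f)\le B_0:=B(4e+1)$.

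In the original coordinates, $W$ therefore contains a subspace
\[
W'=\{(P_1(x),P_2(x)):x\in\Fn\}
\]
of codimension at most $B_0$, where $P_1,P_2$ are $q^s$-polynomials of degree at most $B_0$, not both zero. Now $W'$ meets $\overline U\times\{0\}$ in dimension at least $n/2-e-B_0$, which exceeds $B_0$ for large $n$. By (O1) we get $P_2=0$. In the same way $P_1=0$, a contradiction.
\end{proof}

\section{Open problems}\label{sec:open}

We have described, up to bounded codimension, all $\Fn$-linear codes of length $n$ and minimum distance at least $n-t$, for prime $n$ and $q\ge n^B$; see Theorems \ref{thm:main} and \ref{thm:codes}. The proof gives no estimate for $B$, whereas the converse bound in Remark \ref{rem:converse} is linear.

\begin{problem}
Find an explicit value of $B$. For large $q$, is the rational degree of $f$ bounded by a polynomial in its largest weight?
\end{problem}

Primality was used in Propositions \ref{prop:iso} and \ref{prop:descent}. Remark \ref{rem:even} shows that for composite $n$ one must also allow automorphisms of $\Fn$ of small order.

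\begin{problem}
Prove an inverse theorem for arbitrary $n$, with arithmetic progressions of exponents replaced by progressions of cosets of a subgroup of $\Zn$. Decide also whether the hypothesis $q\ge n^B$ can be removed.
\end{problem}

In order one, each variable $z_i$ perturbs the Dickson matrix by a matrix of rank one, and Lemmas \ref{lem:link} and \ref{lem:completion} depend on this. For the scattered sequences of higher order introduced in \cite{BMNV}, the corresponding perturbations have larger rank, and our method does not apply.

\begin{problem}
Fix $m\ge2$. For prime $n$ and large $q$, is every maximum scattered subspace of $V(2m,q^n)$ given, up to bounded codimension, by linearized polynomials in $m$ variables with a bounded number of terms?
\end{problem}

\end{document}
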